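\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\St}{\mathcal{S}^{*}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Slice starlike functions with prescribed second coefficient]
{Coefficients of slice starlike functions with prescribed second coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Ren proved the Bieberbach inequality $|a_n|\le n$ for slice starlike
functions on the quaternionic unit ball. We show that in fact
$|a_n|\le n^{|a_2|/2}$ for all $n$. For every value of $|a_2|$ in $(0,2)$ we
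find the asymptotics of the best possible bound. When $1\le|a_2|<2$ we find
the exact bound and all extremal functions for every sufficiently large odd
$n$. We also obtain a sharp area inequality for the partial sums.
\end{abstract}
\maketitle

\section{Introduction}

Slice regular functions, introduced by Gentili and Struppa \cite{GS}, extend
holomorphic functions to the quaternions $\HH$. A basic problem in their
geometric theory is to find counterparts of de Branges' theorem
\cite{Branges}. Gal, Gonz\'alez-Cervantes and Sabadini \cite{Gal} obtained
one for injective functions whose coefficients lie in one complex plane.
Xu and Ren \cite{XR} treated a class with no such restriction.

Let $\B$ be the open unit ball of $\HH$. The class $\St$ of \emph{slice
starlike functions} consists of the series $f(q)=q+\sum_{n\ge2}q^na_n$ that
converge on $\B$, vanish only at $0$, and satisfy
$$\re\big(f(q)^{-1}qf'(q)\big)>0,\qquad q\in\B\setminus\{0\}.$$

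\begin{theoremA}[\cite{XR}]
If $f\in\St$, then $|a_n|\le n$ for all $n\ge2$, with equality only for
$f(q)=q(1-qu)^{-*2}$, $u\in\partial\B$.
\end{theoremA}

We ask how large $|a_n|$ can be once
$$b=|a_2|/2\in[0,1]$$
is known. For holomorphic starlike functions there are several classical
results in this direction. MacGregor's estimates \cite{MacGregor} give
$|a_n|\le1$ when $b=0$. Leung's theorem on successive coefficients
\cite{Leung} gives $|a_n|\le n-2+2b$. The order of growth of the
coefficients of an individual function is governed by the largest atom of its
Herglotz measure \cite{Pommerenke,Holland}, and this suggests the order $n^b$.
The corresponding problem for $|f|$ was solved by Finkelstein
\cite{Finkelstein}, and over the quaternions in \cite[Sect.~5]{XR}. Its
extremal function is
$$K_b(z)=\frac{z}{(1-z)^{1+b}(1+z)^{1-b}}=\sum_{n\ge1}A_nz^n .$$
For $u\in\partial\B$ we put $K_{b,u}(q)=\sum_{n\ge1}q^nA_nu^{n-1}$. Thus
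$K_{1,u}$ is the extremal function of Theorem A.

Our first result contains Theorem A and replaces its linear bound by a smaller
power of $n$ for every function other than $K_{1,u}$.

\begin{theorem}\label{main}
Let $f(q)=q+\sum_{n\ge2}q^na_n\in\St$. Then
$$|a_n|\le n^{|a_2|/2},\qquad n=2,3,\ldots.$$
Equality holds for a given $n$ if and only if $f=K_{1,u}$, or $n$ is odd and
$f=K_{0,u}$, for some $u\in\partial\B$.
\end{theorem}

Part of the proof is a sharp estimate for $\sum_{j\le n}j|a_j|^2$. Up to the
factor $\pi$, this is the area, counted with multiplicity, of the image of a
slice of $\B$ under the $n$-th partial sum.

\begin{theorem}\label{area}
Let $f\in\St$ and $1/2\le b\le1$. Then
\begin{equation}\label{eq:area}
\sum_{j=1}^nj|a_j|^2\le\sum_{j=1}^njA_j^2,\qquad n=3,4,\ldots,
\end{equation}
with equality only for the functions $K_{b,u}$. For each $b\in(0,1/2)$ and
each sufficiently large even $n$, some $f\in\St$ with $|a_2|=2b$ violates
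\eqref{eq:area}.
\end{theorem}

The exponent in Theorem \ref{main} is optimal, and much more can be said for
large $n$. For $0<b<1$ put
$$\Lambda_n(b)=\sup\{|a_n|:f\in\St,\ |a_2|=2b\},\qquad
M_b=\frac{2^{b-1}}{\Gamma(1+b)},\qquad N_b=\frac{2^{-b-1}}{\Gamma(1-b)}.$$

\begin{theorem}\label{extremal}
Let $0<b<1$.
\begin{enumerate}
\item $\Lambda_n(b)\sim M_bn^b$ as $n\to\infty$.
\item If $b\ge1/2$, then $\Lambda_n(b)=A_n$ for all odd $n\ge n_0(b)$, and
the only extremal functions are the $K_{b,u}$. Moreover, as $n\to\infty$
through all integers,
$$\Lambda_n(b)=M_bn^b+(N_b+o(1))\,n^{-b}.$$
\item $\Lambda_n(b)>A_n$ for all sufficiently large even $n$.
\end{enumerate}
\end{theorem}

Every holomorphic starlike function extends to an element of $\St$
\cite[Sect.~3]{XR}, and all our examples are of this kind. So the three
theorems hold verbatim in the unit disk. Apart from the cases $b\in\{0,1\}$
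and small $n$, we have not found them in the literature on that setting
either. We do not determine $\Lambda_n(b)$ for every $n$ and $b$, and we do
not settle the question in \cite{XR} about arbitrary injective slice regular
functions.

The classical exponential representation of starlike functions is not
available over $\HH$. Instead we encode the coefficients in a sequence of
vectors of a quaternionic inner product space. Projecting these vectors onto
one line gives the familiar inequality of Clunie's method
\cite{Clunie,MacGregor}. We project onto two lines, whose angle is
$\arccos b$. Theorem \ref{extremal} also needs a recursion for a Gram
determinant, which shows that consecutive vectors are almost parallel.

Sect.~2 constructs the inner product space. Sect.~3 contains the examples and
the lemmas. Theorems \ref{main} and \ref{area} are proved in Sect.~4, and
Theorem \ref{extremal} in Sect.~5.

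\section{Preliminaries}

We refer to \cite{GSS} for the general theory. The slice regular functions on
$\B$ are the convergent series $\sum q^na_n$ with $a_n\in\HH$. Their regular
product is defined by convolution of the coefficients, and
\begin{equation}\label{eq:product}
g*p(q)=g(q)\,p\big(g(q)^{-1}qg(q)\big)\qquad\text{whenever }g(q)\ne0.
\end{equation}

Let $f\in\St$. By \cite[Sect.~3]{XR}, the function
$p=(q^{-1}f)^{-*}*f'$ is slice regular on $\B$ and has positive real part.
Write $p(q)=1+2\sum_{k\ge1}q^kc_k$, and put $c_0=1$ and $c_{-k}=\bar c_k$.
The identity $qf'=f*p$ reads
\begin{equation}\label{eq:rec}
a_1=1,\qquad (n-1)a_n=2\sum_{j=1}^{n-1}a_jc_{n-j}.
\end{equation}
In particular $a_2=2c_1$, $|c_1|=b$ and $a_3=c_2+2c_1^2$.

The following quaternionic form of Toeplitz positivity is standard (compare
\cite{Alpay}); we include a proof.

\begin{lemma}\label{toeplitz}
For all $\lambda_0,\dots,\lambda_m\in\HH$ we have
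$\sum_{j,k}\lambda_jc_{k-j}\bar\lambda_k\ge0$.
\end{lemma}

\begin{proof}
Put $g(q)=\sum q^j\lambda_j$. By \eqref{eq:product},
$\re\big(\overline{g(q)}\;g*p(q)\big)\ge0$ on $\B$. Average over the circle
$q=re^{i\theta}$ and let $r\to1$. This gives
$\sum_k|\lambda_k|^2+2\re\sum_{j<k}\lambda_jc_{k-j}\bar\lambda_k\ge0$.
\end{proof}

From now on we use only \eqref{eq:rec} and Lemma \ref{toeplitz}. Our upper
bounds therefore hold for every positive semidefinite sequence $(c_k)$ with
$c_0=1$, the $a_n$ being defined by \eqref{eq:rec}.

Take the left $\HH$-vector space with basis $(e_j)_{j\in\mathbb Z}$, equip it
with the Hermitian form
$$\ip{\lambda e_j}{\mu e_k}=\lambda c_{k-j}\bar\mu ,$$
and factor out the null vectors. The $e_j$ become unit vectors, so that
$|c_k|\le1$. The shift $Ue_j=e_{j+1}$ is an isometry. Put
$$v_n=\sum_{j=1}^na_je_j,\qquad t_n=|a_n|^2,\qquad S_n=\sum_{j=1}^njt_j .$$
By \eqref{eq:rec},
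\begin{equation}\label{eq:model}
\ip{v_{n-1}}{e_n}=\frac{n-1}2a_n,\qquad \ip{v_n}{e_n}=\frac{n+1}2a_n,
\qquad \|v_n\|^2=S_n .
\end{equation}
The last identity follows by induction from the first, since
$v_n=v_{n-1}+a_ne_n$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:clunie}
(n-1)|a_n|\le2\sqrt{S_{n-1}},\qquad (n+1)|a_n|\le2\sqrt{S_n}.
\end{equation}

For nonzero vectors we write
$\angle(x,y)=\arccos\big(|\ip xy|/(\|x\|\|y\|)\big)$. This is the least
Euclidean angle between $x$ and a vector $uy$ with $|u|=1$, so it satisfies
the triangle inequality.

A star marks a quantity computed for $K_b$; for example
$S_n^*=\sum_{j\le n}jA_j^2$. The constants $C$, and those implied by $O$ and
$\asymp$, depend only on $b$.

\section{Examples and Lemmas}

\begin{example}\label{ex:K}
Since
$$\frac{zK_b'(z)}{K_b(z)}=\frac{1+b}2\,\frac{1+z}{1-z}
+\frac{1-b}2\,\frac{1-z}{1+z},$$
the function $K_b$ is starlike, and $K_{b,u}\in\St$. We have $c_k^*=1$ for
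even $k$ and $c_k^*=b$ for odd $k$. Hence $e_{j+2}=e_j$, and all the $v_n$
lie in the real plane sector bounded by $e_0$ and $e_1$. The same formula
gives
\begin{equation}\label{eq:Arec}
nA_{n+1}=2bA_n+nA_{n-1},\qquad A_0=0,\quad A_1=1.
\end{equation}
For $0<b<1$,
\begin{equation}\label{eq:int}
m_n:=\frac{A_n}n=\frac{\sin\pi b}{2\pi b}\int_{-1}^1x^{n-1}
\Big(\frac{1+x}{1-x}\Big)^bdx .
\end{equation}
Indeed, this holds for $n=1$, and integrating the derivative of
$x^{n-1}(1-x)^{1-b}(1+x)^{1+b}$ over $(-1,1)$ reproduces \eqref{eq:Arec}.
The substitution $x=\pm e^{-s}$ turns the integral into the Laplace
transforms of $\coth^b(s/2)$ and $\tanh^b(s/2)$. Therefore
\begin{equation}\label{eq:Aasym}
A_n=M_bn^b+(-1)^{n-1}N_bn^{-b}+O(n^{b-2}),\qquad S_n^*\asymp n^{2+2b}.
\end{equation}
\end{example}

The next example gives all the negative statements of Sect.~1.

\begin{example}\label{ex:twist}
Let $0<b<1$. For each large even $n$ there is $f\in\St$ with $|a_2|=2b$ and
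$$|a_n|=A_n+(2N_b+o(1))n^{-b},\qquad
S_n-S_n^*\ge C^{-1}n-Cn^{2b}\log n .$$
\end{example}

\begin{proof}
Let $\xi=\pi/(n-1)$, and let $f$ be the extension of the starlike function
$$F(z)=z(1-z)^{-1-\sigma}(1+e^{i\xi}z)^{\sigma-1}.$$
Here $c_k=\frac{1+\sigma}2+\frac{1-\sigma}2(-e^{i\xi})^k$, so
$|c_1|^2=\sigma^2+(1-\sigma^2)\sin^2(\xi/2)$. We choose $\sigma=b+O(n^{-2})$
with $|c_1|=b$.

Let $P(\lambda,\mu)$ be the coefficient of $z^{n-1}$ in
$(1-z)^{-\lambda}(1+e^{i\xi}z)^{-\mu}$. Then $a_n=P(1+\sigma,1-\sigma)$, and
expanding $\|v_n\|^2$ gives
$$S_n=\frac{1+\sigma}2|P(2+\sigma,1-\sigma)|^2
+\frac{1-\sigma}2|P(1+\sigma,2-\sigma)|^2.$$
Deforming Cauchy's contour onto the two branch cuts, we get
$$P(\lambda,\mu)=H_n(\lambda,\mu,\xi)+(-e^{i\xi})^{n-1}H_n(\mu,\lambda,-\xi),$$
where $H_n$ is the contribution of a Hankel loop around $[1,\infty)$. The
substitution $z=1+s/n$ (see \cite[Sect.~VI.2]{FS}) shows that
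$$n^{1-\lambda}H_n(\lambda,\mu,\xi)\to(1+e^{i\xi})^{-\mu}/\Gamma(\lambda)$$
locally uniformly for complex $\lambda,\mu$ and small complex $\xi$. For real
parameters, $|H_n|^2=H_n(\lambda,\mu,\xi)H_n(\lambda,\mu,-\xi)$ is even in
$\xi$. By Cauchy's estimates, passing from $(b,0)$ to $(\sigma,\xi)$ thus
multiplies each $|H_n|^2$ by $1+O(n^{-2}\log n)$. It also changes the factor
$(-e^{i\xi})^{n-1}$ from $-1$ to $1$. So $|P|^2$ increases by
$$\frac{(4+o(1))\,n^{\lambda+\mu-2}}{2^{\lambda+\mu}\Gamma(\lambda)\Gamma(\mu)}
+O\big(n^{2\max(\lambda,\mu)-4}\log n\big).$$
This yields $|a_n|^2=A_n^2+4M_bN_b+o(1)$, as well as the bound for $S_n$.
\end{proof}

\begin{lemma}\label{rigid}
If $c_1=bu$ and $c_2=u^2$ with $|u|=1$, then $f=K_{b,u}$. This is the case
whenever $b=1$.
\end{lemma}

\begin{proof}
We have $\|e_0-c_ke_k\|^2=1-|c_k|^2$. Hence $e_0=u^2e_2$, and so
$c_{k+2}=u^2c_k$. Thus $c_k=c_k^*u^k$, and \eqref{eq:rec} gives
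$a_n=A_nu^{n-1}$. If $b=1$, then $e_0=c_1e_1$, whence $c_2=c_1^2$.
\end{proof}

\begin{lemma}\label{bessel}
Put $X_n=\frac{n+1}2|a_n|$ and $Y_n=\frac n2|a_{n+1}|$. Then
$$X_n^2+Y_n^2-2bX_nY_n\le(1-b^2)S_n,$$
with equality for $K_b$.
\end{lemma}

\begin{proof}
The vector $e'=e_{n+1}-\bar c_1e_n$ is orthogonal to $e_n$, and
$\|e'\|^2=1-b^2$. By \eqref{eq:model}, $|\ip{v_n}{e'}|\ge|Y_n-bX_n|$. So
Bessel's inequality gives $(Y_n-bX_n)^2\le(1-b^2)(S_n-X_n^2)$. For $K_b$ the
vector $v_n$ lies in the span of $e_n$ and $e'$, and both steps are
equalities.
\end{proof}

\begin{lemma}\label{twostep}
Let $0\le b\le1/2$. Then
$$\Theta_n=\frac{4S_n}{n^2(n+1)^{2b}}$$
satisfies $\Theta_{n+2}\le\Theta_n$ for all $n\ge2$.
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the orthogonal projection onto $\HH e_j$, and put
$P=\frac{n+2}n$ and $Q=\frac{n+3}{n+1}$. By \eqref{eq:model}, $v_{n+2}=Tv_n$,
where
$$T=\big(1+(Q-1)\Pi_{n+2}\big)\big(1+(P-1)\Pi_{n+1}\big).$$
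We must show that $\|T\|^2\le P^2Q^{2b}$.

The operator $T$ is the identity on the orthogonal complement of
$\{e_{n+1},e_{n+2}\}$. After multiplying $e_{n+2}$ by a unit quaternion, the
inner product of these two vectors is $b$. On their span, $T$ is then given
in an orthonormal basis by a real matrix. This matrix has determinant $PQ$
and squared Hilbert--Schmidt norm $P^2+Q^2+b^2(P^2-1)(Q^2-1)$. So $\|T\|^2$
is the larger root of
$$(\lambda-P^2)(\lambda-Q^2)=\lambda b^2(P^2-1)(Q^2-1).$$
For $b=0$ this root is $P^2$. For $b>0$ the number $P^2$ lies strictly
between the roots, and it suffices to prove that
\begin{equation}\label{eq:need}
\frac{Q^{2b}-1}{Q^2-1}\cdot\frac{P^2-Q^{2-2b}}{P^2-1}\ge b^2.
\end{equation}

Call the first factor $x$, and put $\ell=\log Q$ and
$y=(Q^2-Q^{2-2b})/(Q^2-1)$. The second factor equals $y+(1-y)\eta$, where
$$\eta=\frac{P^2-Q^2}{P^2-1}=1-\frac{n^2(n+2)}{(n+1)^3}\ge\frac1{n+1}.$$
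Since $b\le1/2$, we have $y\le Q/(Q+1)$, that is, $1-y\ge y/Q$. Hence the
second factor is at least $y(1+\frac1{n+3})$. Also
$xy=(\sinh b\ell/\sinh\ell)^2\ge b^2(\ell/\sinh\ell)^2$. Finally,
$\sinh\ell\le2/(n+1)$, and a comparison of Taylor coefficients gives
$$\Big(\frac{\sinh\ell}\ell\Big)^2\le1+\frac{\sinh^2\ell}3
\le1+\frac4{3(n+1)^2}\le1+\frac1{n+3}.$$
This proves \eqref{eq:need}.
\end{proof}

\begin{lemma}\label{ratio}
Let $1/2\le b<1$ and $r_n=A_{n+1}/A_n$. Then
$$1+\frac{2b-1}n\le r_n\le1+\frac1n,\qquad n\ge1.$$
\end{lemma}

\begin{proof}
We have $r_1=2b$ and $r_n=2b/n+1/r_{n-1}$. If the claim holds for $n-1$, then
$$1-\frac1n\le\frac1{r_{n-1}}\le1-\frac{2b-1}{n-2+2b}\le1-\frac{2b-1}n,$$
which gives it for $n$.
\end{proof}

\begin{lemma}\label{Sstar}
If $1/2\le b<1$ and $n\ge4$, then $2\sqrt{S_n^*}<(n+1)n^b$.
\end{lemma}

\begin{proof}
The equality in Lemma \ref{bessel} can be written as
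$$S_n^*=\frac{n^2(n+1)^2}4\left(\frac{(m_n+m_{n+1})^2}{2(1+b)}
+\frac{(m_n-m_{n+1})^2}{2(1-b)}\right).$$
By Lemma \ref{ratio}, $0\le m_n-m_{n+1}\le\frac{1-b}{n+b}(m_n+m_{n+1})$.
Hence
\begin{equation}\label{eq:S1}
\frac{2\sqrt{S_n^*}}{n+1}\le\frac{n(m_n+m_{n+1})}{\sqrt{2(1+b)}}
\Big(1+\frac{1-b^2}{(n+b)^2}\Big)^{1/2}.
\end{equation}

We estimate $m_n+m_{n+1}$ by \eqref{eq:int}, folding the interval at $0$. For
$x=1-s\in(0,1)$,
\begin{align*}
\frac{(1+x)^{1+b}}{(1-x)^b}+\frac{(1-x)^{1+b}}{(1+x)^b}
&\le2^{1+b}s^{-b}\Big(1-\frac s2\Big)\Big(1-\frac{bs}2\Big)+s^{2-b}\\
&\le2^{1+b}s^{-b}\Big(1-\frac{1+b}2s+\frac{s^2}2\Big).
\end{align*}
The last step uses that the convex function $b/4+2^{-1-b}$ is at most $1/2$
on $[1/2,1]$. With $a=1-b\in(0,1/2]$, the beta integral gives
$$m_n+m_{n+1}\le\frac{2^b\,\Gamma(n)}{\Gamma(1+b)\Gamma(n+a)}
\Big(1-\frac{a(2-a)}{2(n+a)}+\frac{a(1+a)}{2(n+a)(n+a+1)}\Big).$$
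The digamma function satisfies $\psi(x)>\log(x-\frac12)$, so that
$$\log\frac{\Gamma(n+a)}{\Gamma(n)}\ge a\log\Big(n-\frac12\Big)+\frac{a^2}{2n}
\ge a\log n-\frac a{2n-1}+\frac{a^2}{2n}.$$
Using $1+x\le e^x$, we find that the right side of \eqref{eq:S1} is at most
$\kappa(b)n^be^{ah}$, where
$\kappa(b)=2^{b-1/2}/\big(\Gamma(1+b)\sqrt{1+b}\big)$ and
\begin{align*}
h&=\frac1{2n-1}-\frac a{2n}-\frac{2-a}{2(n+a)}
+\frac{1+a}{2(n+a)(n+a+1)}+\frac{2-a}{2(n+1-a)^2}\\
&\le\frac1{2n-1}-\frac1{n+1/2}\Big(1-\frac3{4n+6}\Big)+\frac1{(n+1)^2}.
\end{align*}
For $n\ge4$ this gives $nh\le\frac47-\frac89\cdot\frac{19}{22}+\frac4{25}<0$.

It remains to see that $\kappa(b)\le1$. The function
$$(\log\kappa)'(b)=\log2-\psi(1+b)-\frac1{2(1+b)}$$
is decreasing, because $\psi'(x)>x^{-2}$. At $b=1$ it equals
$\log2-\psi(2)-\frac14=0.020\ldots>0$. Thus $\kappa(b)\le\kappa(1)=1$.
\end{proof}

Our last lemma controls the angle between $v_n$ and the shift of $v_{n-1}$.
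For $n\ge2$ put
$$\chi_n=\angle(v_n,Uv_{n-1}),\qquad
w_n=\frac{S_nS_{n-1}\sin^2\chi_n}{n^2(n^2-1)},$$
and for $j\ge3$ put
\begin{gather*}
g_j=\frac1{2(j+1)j(j-1)^2},\qquad h_j=\frac1{2j^2(j-1)(j-2)},\\
k_j=\frac{2j-1}{4(j+1)j(j-1)(j-2)}.
\end{gather*}
Note that $h_j=O(j^{-4})$, $k_j=O(j^{-3})$, $g_{j+1}-h_j=O(j^{-5})$ and
$jh_j-k_j=O(j^{-4})$.

\begin{lemma}\label{gram}
For $n\ge3$,
\begin{multline*}
w_n\le\frac{1-b^2}{12}+g_3S_2t_2-h_nS_{n-1}t_n+k_nt_nt_{n-1}\\
+\sum_{j=3}^{n-1}\Big[(g_{j+1}-h_j)S_jt_j+(jh_j-k_j)t_j^2
+k_jt_j(t_j+t_{j-1})\Big],
\end{multline*}
with equality for $K_b$.
\end{lemma}

\begin{proof}
Let $G(x,x')=\|x\|^2\|x'\|^2-|\ip x{x'}|^2\ge0$ and $W_j=G(v_j,Uv_{j-1})$.
Then $W_j=j^2(j^2-1)w_j$ and $W_2=1-b^2$. Let $j\ge3$. By \eqref{eq:model}
there are vectors $y,y'\perp e_j$ such that
\begin{align*}
v_j&=\tfrac{j+1}2a_je_j+y,&Uv_{j-1}&=\tfrac j2a_{j-1}e_j+y',\\
v_{j-1}&=\tfrac{j-1}2a_je_j+y,&Uv_{j-2}&=\tfrac{j-2}2a_{j-1}e_j+y'.
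\end{align*}
For real $s,s'$,
$$G(sa_je_j+y,\,s'a_{j-1}e_j+y')
=G(y,y')+s^2t_j\|y'\|^2+s'^2t_{j-1}\|y\|^2-2ss'R,$$
where $R=\re\big(a_j\bar a_{j-1}\ip{y'}y\big)$ does not depend on $s,s'$. We
apply this to both rows and eliminate $R$. The term $G(y,y')$ acquires a
negative coefficient, and we obtain
$$\frac{W_j}{j(j+1)}-\frac{W_{j-1}}{(j-1)(j-2)}
\le\frac{t_{j-1}\|y\|^2}{2(j^2-1)}-\frac{t_j\|y'\|^2}{2j(j-2)}.$$
For $K_b$ this is an equality, because $y$ and $y'$ are then linearly
dependent.

The left side equals $j(j-1)(w_j-w_{j-1})$. Moreover
$\|y\|^2=S_{j-1}-\frac14(j-1)^2t_j$ and
$\|y'\|^2=S_{j-1}-\frac14j^2t_{j-1}$. Therefore
$$w_j-w_{j-1}\le S_{j-1}(g_jt_{j-1}-h_jt_j)+k_jt_jt_{j-1}.$$
Sum over $3\le j\le n$ and use $S_{j-1}=S_j-jt_j$.
\end{proof}

\section{Coefficient Estimates}

\begin{proof}[Proof of Theorem \ref{area}]
The last assertion follows from Example \ref{ex:twist}, and the case $b=1$
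from Lemma \ref{rigid}. Let $1/2\le b<1$ and $n\ge2$. Insert
$$2X_nY_n\le\frac{Y_n^*}{X_n^*}X_n^2+\frac{X_n^*}{Y_n^*}Y_n^2$$
into Lemma \ref{bessel}. This gives
\begin{equation}\label{eq:tangent}
\alpha_n\,nt_n+\beta_n\,(n+1)t_{n+1}\le S_n,
\end{equation}
with equality for $K_b$, where
$$4(1-b^2)\alpha_n=\frac{(n+1)^2}n-b(n+1)r_n,\qquad
4(1-b^2)\beta_n=\frac{n^2}{n+1}-\frac{bn}{r_n}.$$
By Lemma \ref{ratio}, $\alpha_n$ and $\beta_n$ are positive, and both equal
$\frac n{4(1+b)}+O(1)$. With $\gamma_n=1+\beta_n-\alpha_n$, inequality
\eqref{eq:tangent} becomes
\begin{equation}\label{eq:three}
\beta_nS_{n+1}\le\alpha_nS_{n-1}+\gamma_nS_n .
\end{equation}

The point is that $\gamma_n$ is positive too. We have
$$4(1-b^2)\gamma_n=1-4b^2-\frac1{n(n+1)}+b\Big((n+1)r_n-\frac n{r_n}\Big).$$
Put $\delta=2b-1\in[0,1)$. By Lemma \ref{ratio},
$$4\ge(n+1)r_n-\frac n{r_n}\ge1+2\delta+\frac\delta n-\frac{\delta^2}{n+\delta}
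\ge1+2\delta+\frac\delta{n(n+1)}.$$
So $\gamma_n$ is bounded, and
$$4(1-b^2)\gamma_n\ge(1-b)\Big(1-\frac{1+2b}{n(n+1)}\Big)\ge\frac{1-b}2 .$$

Since $S_1=S_1^*$ and $S_2=S_2^*$, induction in \eqref{eq:three} gives
$S_n\le S_n^*$ for all $n$. If $S_{n+1}=S_{n+1}^*$, then \eqref{eq:three}
forces $S_n=S_n^*$. So equality for some index at least $3$ implies
$|c_2+2c_1^2|=|a_3|=1+2b^2$. Writing $c_1=bu$, we get $c_2=u^2$, and Lemma
\ref{rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $b=1$ follows from Lemma \ref{rigid}. For the other cases we need
\begin{equation}\label{eq:elem}
1+2s^2<3^s,\qquad 0<s<1.
\end{equation}
To see this, note that $\log(1+x)\le x/\sqrt{1+x}<2x/(1+x)$ for $0<x\le2$.
Hence $s^{-1}\log(1+2s^2)$ is strictly increasing on $(0,1]$.

Let $1/2\le b<1$. Then $|a_2|=2b<2^b$ and $|a_3|\le1+2b^2<3^b$. For $n\ge4$,
inequality \eqref{eq:clunie}, Theorem \ref{area} and Lemma \ref{Sstar} give
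$|a_n|<n^b$.

Let $0\le b<1/2$. By \eqref{eq:elem} with $s=2b$, we have
$\Theta_2=(1+8b^2)/9^b\le1$, with strict inequality if $b>0$. By Lemma
\ref{twostep}, $\Theta_n\le\Theta_2$ for all even $n$. For such $n$,
\eqref{eq:clunie} gives
$$|a_n|\le\frac n{n+1}(n+1)^b<n^b,\qquad
|a_{n+1}|\le\sqrt{\Theta_n}\,(n+1)^b\le(n+1)^b .$$

Suppose that $|a_{n+1}|=(n+1)^b$ here. Then $b=0$ and $\Theta_n=1$. If $n=2$,
we have $|c_2|=|a_3|=1$. If $n\ge4$, then $\Theta_4=1$, that is, $S_4=4$. But
Lemma \ref{bessel} with index $3$ gives $t_4\le\frac49(1-t_3)$, so
$S_4\le4-\frac{11}9(1-t_3)$. Again $|c_2|=|a_3|=1$. By Lemma \ref{rigid},
$f=K_{0,u}$ with $u^2=c_2$. Conversely, the odd coefficients of $K_{0,u}$
have modulus $1$.
\end{proof}

The bounds $|a_n|\le1$ and $|a_n|\le n$ obtained in \cite{XR} for two related
classes improve accordingly.

\begin{corollary}
Let $f(q)=q+\sum_{n\ge2}q^na_n$ be slice regular on $\B$.
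\begin{enumerate}
\item If $qf'\in\St$, then $|a_n|\le n^{|a_2|-1}$.
\item If $\re\big(h(q)^{-1}qf'(q)\big)>0$ for some $h\in\St$ whose second
coefficient has modulus $2b$, then $n|a_n|\le n^b+2\sum_{j<n}j^b$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{main} to $qf'$. In (2) we have $qf'=h*p$, where
$p(0)=1$ and $\re p>0$ by \cite[Sect.~3]{XR}. The coefficients of $p$ have
modulus at most $2$ (see \cite{RW}, or Lemma \ref{toeplitz}). Now apply
Theorem \ref{main} to $h$.
\end{proof}

\section{Sharp Bounds for Large Indices}

Throughout this section $0<b<1$ and $\vartheta=\arccos b$. Part (3) of
Theorem \ref{extremal} follows from Example \ref{ex:twist}. For the other
parts we introduce the angles
$$\varphi_n=\angle(v_n,e_n),\qquad\varphi_n'=\angle(v_{n-1},e_n).$$
By \eqref{eq:model},
\begin{equation}\label{eq:angles}
\cos\varphi_n=\frac{(n+1)|a_n|}{2\sqrt{S_n}},\qquad
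\varphi_n'=\arctan\Big(\frac{n+1}{n-1}\tan\varphi_n\Big).
\end{equation}
Thus $\varphi_n'$ is an increasing function of $\varphi_n$, with derivative
$1+O(1/n)$. The triangle inequality gives
$\vartheta\le\varphi_{n-1}+\varphi_n'$ and
$\varphi_{n-1}=\angle(Uv_{n-1},e_n)\le\chi_n+\varphi_n$. Hence
\begin{equation}\label{eq:tri}
\vartheta\le\varphi_n+\varphi_n'+\chi_n .
\end{equation}

For $K_b$ all these vectors lie in a plane sector of opening $\vartheta$, so
\begin{equation}\label{eq:plane}
\varphi_{n-1}^*+\varphi_n'^*=\vartheta,\qquad
\chi_n^*=|\varphi_{n-1}^*-\varphi_n^*| .
\end{equation}
Also $m_{n+1}/m_n=Y_n^*/X_n^*=\cos(\vartheta-\varphi_n^*)/\cos\varphi_n^*$,
which is equivalent to
\begin{equation}\label{eq:tan}
\tan\Big(\frac\vartheta2-\varphi_n^*\Big)
=\frac{m_n-m_{n+1}}{m_n+m_{n+1}}\cot\frac\vartheta2 .
\end{equation}
In particular $\varphi_n^*\to\vartheta/2$.

Since $\Lambda_n(b)\ge A_n$, it is enough to consider functions with
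$|a_n|\ge A_n$. For these, \eqref{eq:clunie}, \eqref{eq:Aasym} and Theorem
\ref{main} show that, for large $n$,
\begin{equation}\label{eq:size}
S_{n-1}\asymp S_n\asymp n^{2+2b}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{extremal}\,(2)]
Let $1/2\le b<1$, let $n$ be large, and assume that $|a_n|\ge A_n$. Put
\begin{gather*}
\tau_j=A_j^2-t_j,\qquad E_j=S_j^*-S_j,\qquad\epsilon_j=E_j/S_j^*,\\
\epsilon=\max_{j\le n}\epsilon_j,\qquad\Delta=\varphi_n^*-\varphi_n .
\end{gather*}
By Theorem \ref{area}, $\epsilon_j\ge0$.

\emph{Step 1: $\Delta\ge0$ and $\epsilon\le C\Delta$.}
By \eqref{eq:angles},
\begin{equation}\label{eq:cos}
\frac{\cos^2\varphi_n}{\cos^2\varphi_n^*}
=\frac{t_n}{A_n^2}\cdot\frac1{1-\epsilon_n}.
\end{equation}
Both factors on the right are at least $1$, and $\cos\varphi_n^*\ge b$. So
$\Delta\ge0$, $\epsilon_n\le C\Delta$ and $|\tau_n|\le C\Delta n^{2b}$. Since
$E_{n-1}=E_n-n\tau_n$, we also have $\epsilon_{n-1}\le C\Delta$.

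To pass to smaller indices, rewrite \eqref{eq:three} as
$$\epsilon_{j+1}\ge\nu_j\epsilon_{j-1}+(1-\nu_j)\epsilon_j,\qquad
\nu_j=\frac{\alpha_jS_{j-1}^*}{\beta_jS_{j+1}^*}\in(0,1),\quad j\ge2.$$
Here $1-\nu_j=\gamma_jS_j^*/(\beta_jS_{j+1}^*)\asymp1/j$. So there is a
constant $\rho\in(0,1/2]$ with $1-\nu_j\ge\rho(1-\nu_j\nu_{j+1})$ for all
$j\ge2$. Define $\theta_n=1/2$ and $\theta_j=\nu_j(1-\theta_{j+1})$ for
$2\le j<n$. Then $(1-\theta_j)\epsilon_j+\theta_j\epsilon_{j-1}$ is
nondecreasing in $j$. We have $1-\theta_j\ge1/2$ for $j=n-1,n$, and
$$1-\theta_j=1-\nu_j+\nu_j\nu_{j+1}(1-\theta_{j+2}).$$
Downward induction gives $1-\theta_j\ge\rho$. Therefore
$\rho\epsilon_j\le\frac12(\epsilon_n+\epsilon_{n-1})\le C\Delta$.

\emph{Step 2: $w_n-w_n^*\le C\epsilon\,n^{4b-2}\log n$.}
For $j\le n$ we have
\begin{equation}\label{eq:crude}
t_j\le j^{2b},\qquad0\le E_j\le C\epsilon j^{2+2b},\qquad
|\tau_j|=\frac{|E_j-E_{j-1}|}j\le C\epsilon j^{1+2b}.
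\end{equation}
Subtracting \eqref{eq:tangent} from the corresponding equality for $K_b$, we
get
$$\alpha_{j-1}(j-1)\tau_{j-1}+\beta_{j-1}j\tau_j\ge E_{j-1}\ge0,\qquad j\ge3.$$
Both coefficients equal $\frac{j^2}{4(1+b)}+O(j)$. Hence
\begin{equation}\label{eq:oneside}
\tau_j+\tau_{j-1}\ge-\frac Cj\big(|\tau_j|+|\tau_{j-1}|\big)
\ge-C\epsilon j^{2b},\qquad3\le j\le n .
\end{equation}
By Lemma \ref{gram},
\begin{align*}
w_n-w_n^*\le{}&h_n\big(E_{n-1}t_n+S_{n-1}^*\tau_n\big)
+k_n\big(t_nt_{n-1}-A_n^2A_{n-1}^2\big)\\
&-\sum_{j=3}^{n-1}\Big[(g_{j+1}-h_j)E_jt_j+(jh_j-k_j)(t_j+A_j^2)\tau_j
+k_jt_j(\tau_j+\tau_{j-1})\Big]\\
&-\sum_{j=3}^{n-1}\mu_j(E_j-E_{j-1}),
\end{align*}
where $j\mu_j=(g_{j+1}-h_j)S_j^*+k_j(A_j^2+A_{j-1}^2)$.

The first line is at most $C\epsilon n^{4b-2}$, by \eqref{eq:crude} and
$\tau_n\le0$. Each square bracket is at least $-C\epsilon j^{4b-3}$, by
\eqref{eq:crude} and \eqref{eq:oneside}. Since $g_j,h_j,k_j$ are rational
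functions of $j$, Lemma \ref{ratio} gives $\mu_j=O(j^{2b-4})$ and
$\mu_{j+1}-\mu_j=O(j^{2b-5})$. After summation by parts, the last line is at
most $C\epsilon\big(n^{4b-2}+\sum_{j<n}j^{4b-3}\big)$. This proves Step 2.

\emph{Step 3: comparison of the angles.}
By \eqref{eq:Aasym},
$$\frac{m_n-m_{n+1}}{m_n+m_{n+1}}=\frac{1-b}{2n}
+(-1)^{n-1}\frac{N_b}{M_b}n^{-2b}+O(n^{-2}).$$
So \eqref{eq:tan} gives
\begin{equation}\label{eq:alt}
\varphi_{n-1}^*-\varphi_n^*
=(-1)^{n-1}\,\frac{2N_b}{M_b}\cot\frac\vartheta2\cdot n^{-2b}+O(n^{-2}).
\end{equation}
In particular $\chi_n^*\asymp n^{-2b}$. From Steps 1 and 2 and
\eqref{eq:size} we obtain
$$\sin^2\chi_n\le(1+C\epsilon)\sin^2\chi_n^*+C\epsilon n^{-2}\log n
\le\sin^2\chi_n^*+C\Delta n^{-2}\log n .$$
Since $\sin^2\chi-\sin^2\chi^*=\sin(\chi-\chi^*)\sin(\chi+\chi^*)$, it
follows that
\begin{equation}\label{eq:chi}
\chi_n-\chi_n^*\le C\Delta\,n^{2b-2}\log n .
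\end{equation}

Let $n$ be odd. By \eqref{eq:plane} and \eqref{eq:alt},
$\vartheta=\varphi_n^*+\varphi_n'^*+\chi_n^*$. Comparing with \eqref{eq:tri}
and using $\varphi_n'\le\varphi_n'^*$, we get $\Delta\le\chi_n-\chi_n^*$. As
$n^{2b-2}\log n\to0$, inequality \eqref{eq:chi} forces $\Delta=0$ once
$n\ge n_0(b)$. Then \eqref{eq:cos} gives $|a_n|=A_n$ and $S_n=S_n^*$, and
$f=K_{b,u}$ by Theorem \ref{area}. The expansion of $\Lambda_n(b)$ for odd
$n$ is now \eqref{eq:Aasym}.

Let $n$ be even. This time $\vartheta=\varphi_n^*+\varphi_n'^*-\chi_n^*$, so
$(2-O(1/n))\Delta\le\chi_n+\chi_n^*$. By \eqref{eq:chi},
$\Delta\le(1+o(1))\chi_n^*$. From \eqref{eq:cos} and \eqref{eq:alt} we
conclude that
$$|a_n|\le A_n(1+\Delta\tan\varphi_n^*)\le A_n+(2N_b+o(1))n^{-b}
=M_bn^b+(N_b+o(1))n^{-b}.$$
Example \ref{ex:twist} gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}\,(1)]
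By part (2) we may assume that $0<b<1/2$. By Lemma \ref{twostep}, $\Theta_n$
decreases along even $n$ to a limit $\Theta_\infty$.

\emph{We claim that $\Theta_\infty>0$ implies $a_n=A_nu^{n-1}$ for all $n$,
where $c_1=bu$.} Put $d_j^\pm=e_j\pm ue_{j+1}$. These two vectors are
orthogonal, and $\|d_j^\pm\|^2=2(1\pm b)$. With $\omega_j=\angle(v_j,d_j^+)$,
Bessel's inequality gives
$$X_j^2+Y_j^2=\tfrac12\big(|\ip{v_j}{d_j^+}|^2+|\ip{v_j}{d_j^-}|^2\big)
\le(1+b-2b\sin^2\omega_j)S_j .$$
By \eqref{eq:clunie}, $S_{j\pm1}=S_j(1+O(1/j))$ and
$S_{j+1}-S_{j-1}=\frac4j(X_j^2+Y_j^2)+O(S_j/j^2)$. Hence
$$\log\frac{S_{j+1}}{S_{j-1}}\le\frac4j\big(1+b-2b\sin^2\omega_j\big)
+O(j^{-2}).$$
If $\Theta_\infty>0$, then $S_j\asymp j^{2+2b}$ for this sequence, and
summation shows that $\sum j^{-1}\sin^2\omega_j<\infty$. So
$\omega_j+\omega_{j+1}\to0$ along a subsequence. Moreover
$\angle(v_j,v_{j+1})=O(1/j)$. The angle $\angle(d_j^+,d_{j+1}^+)$ does not
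depend on $j$, so it must vanish. This means that
$$\ip{d_0^+}{d_1^+}=(1+2b)u+c_2\bar u$$
has modulus $2+2b$. Thus $c_2=u^2$, and Lemma \ref{rigid} proves the claim.

The positive semidefinite sequences with $c_0=1$ and $|c_1|=b$ form a compact
set in the product topology, on which each $\Theta_n$ is continuous. For
$\eta>0$ and even $n$, the compact sets $\{\Theta_n\ge\Theta_\infty^*+\eta\}$
decrease, and by the claim their intersection is empty. So they are
eventually empty. Since $\Theta_\infty^*>0$ and
$S_{n+1}^*\sim S_n^*$, this shows that
$$S_n\le(1+o(1))S_n^*$$
uniformly, first for even $n$ and then for all $n$.

Now suppose that $|a_n|\ge A_n$. Theorem \ref{main} and Lemma \ref{gram} give
$w_n\le C+C\sum_{j\le n}j^{4b-3}\le C$. By \eqref{eq:size},
$\chi_n=O(n^{-2b})$. Since $\varphi_n'=\varphi_n+O(1/n)$, inequality
\eqref{eq:tri} gives $\varphi_n\ge\vartheta/2-o(1)=\varphi_n^*-o(1)$.
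Consequently
$$\frac{|a_n|}{A_n}=\Big(\frac{S_n}{S_n^*}\Big)^{1/2}
\frac{\cos\varphi_n}{\cos\varphi_n^*}\le1+o(1),$$
and \eqref{eq:Aasym} completes the proof.
\end{proof}

The function $K_b$ is extremal for $n=3$ and every $b$, and for all odd $n$
when $b\in\{0,1\}$. By Theorem \ref{extremal} it is also extremal for large
odd $n$ when $b\ge1/2$. We have not been able to decide the remaining cases.

\medskip
\noindent\textbf{Open question.} Is $|a_n|\le A_n$ for every $f\in\St$ with
$|a_2|=2b$ and every odd $n$?

\end{document}
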